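\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\omu}{\overline{\mu}}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[Coloring approach to Milnor invariants of welded links]{Coloring approach to Milnor invariants of welded links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chrisman, and later Miyazawa, Wada and Yasuhara, proved that Milnor $\omu$-invariants are well defined for welded links.
We give a short, self-contained proof of this theorem, for all sequences of indices.
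For each sequence, we color a diagram by units of a small ring in which the relevant longitude is central, and carry this coloring along a welded isotopy.
Neither the lower central series nor a presentation of the nilpotent quotients is used.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{$\omu$-invariants} of Milnor~\cite{M54,M57} are higher order linking numbers of classical links.
A link diagram with one base point on each component determines an integer $\mu(I)$ for each sequence $I$ of indices.
Milnor's theorem says that $\mu(I)$ becomes an invariant once it is reduced modulo the greatest common divisor $\Delta(I)$ of certain shorter Milnor numbers.
The same integers can be read from the virtual diagrams of Kauffman~\cite{K}, and one may ask whether their residue classes depend only on the \emph{welded link}, a notion going back to Fenn, Rim\'anyi and Rourke~\cite{FRR}.

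For non-repeated sequences, extensions were given by Kravchenko and Polyak~\cite{KP} for tangles and by Kotorii~\cite{Ko} for links.
Arbitrary sequences were treated by Audoux, Bellingeri, Meilhan and Wagner~\cite{ABMW} for welded string links, and by Chrisman~\cite{C} for welded links.
Chrisman's proof is topological and also gives concordance invariance, which we do not consider here.
In~\cite[Theorem~5.2]{MWY}, Miyazawa, Wada and Yasuhara proved the invariance under welded isotopy by working with diagrams alone.
Another combinatorial treatment is provided by the cut-diagrams of Audoux, Meilhan and Yasuhara~\cite{AMY1,AMY2}.

The proofs in~\cite{M57,C,MWY,AMY2} share a plan.
One first determines how the longitudes, written as words in the meridians, depend on the choices made.
This is done either through the Chen--Milnor presentation of the nilpotent quotients of the link group, or through explicit congruences in a free group.
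One then checks that each possible change is absorbed by $\Delta(I)$.

The purpose of this paper is to prove the theorem (Theorem~\ref{th-main}) without the first step.
We reduce modulo $\Delta(I)$ at the outset, on a single diagram, and discard all monomials that are irrelevant to $I$.
In the resulting ring, the Magnus expansion gives a coloring of the arcs which closes up at the base points, and which sends the longitude to a central element recording $\mu(I)$.
Such a coloring can be carried to any other diagram with any other base points, and the central element does not change.
Comparing one coefficient then finishes the proof.
The only induction is the contraction argument of Lemma~\ref{lem-unique}.
The invariance for diagrams with base points and the invariance under self-crossing virtualization \cite[Theorems~3.1 and~6.1]{MWY} follow in a few lines each.

The ingredients have earlier sources.
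The iteration in Lemma~\ref{lem-unique} is that of Chen~\cite{Chen} and Milnor~\cite{M57}.
The observations on subsequences in Section~\ref{sec-main} are those behind \cite[(12)--(19)]{M57}.
That group colorings and their longitudes survive Reidemeister moves is standard (see \cite{E}), and Yasuhara~\cite[Section~2.7]{Y} interprets the Milnor numbers of diagrams with base points through colorings by free nilpotent groups.
Closest to our argument is the work of Murasugi~\cite{Mu}, who related $\omu(I)$ to representations of a classical link group by unitriangular matrices; see also \cite[Chapter~8]{Mo} and~\cite{KN}.
Lemma~\ref{lem-closed} is a variant of his construction.
Our contribution is to use such a representation to \emph{prove} the invariance.
No result of these papers is assumed below.

\section{Preliminaries}\label{sec-prelim}
We use the definitions of~\cite{MWY}.
A \emph{virtual link diagram} consists of $n$ ordered, oriented circles generically immersed in the plane, each double point being marked as a classical or a virtual crossing.
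Two diagrams represent the same \emph{welded link} if they are related by planar isotopies and the following \emph{welded Reidemeister moves}:
the classical moves R1--R3; their versions V1--V3 with only virtual crossings; the move V4, in which a strand with two virtual crossings is pushed across a classical crossing; and the move OC, in which a strand with two over-crossings is pushed across a virtual crossing.

A \emph{base point system} $\p=(p_1,\ldots,p_n)$ of a diagram $D$ is a choice of one point on each component, away from the crossings.
Cutting $D$ at the under-crossings and at the base points gives the \emph{arcs} of $(D,\p)$.
Starting from $p_i$, we meet the arcs $a_{i1},\ldots,a_{i,m_i+1}$ of the $i$th component in this order.
Between $a_{ij}$ and $a_{i,j+1}$ we pass under an arc $u_{ij}$, at a crossing of sign $\e_{ij}$.
In the free group $\overline{A}$ on the arcs, put
\[
v_{i0}=1,\qquad v_{ij}=u_{i1}^{\e_{i1}}\cdots u_{ij}^{\e_{ij}},\qquad l_i=a_{i1}^{-w_i}v_{im_i},
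\]
where $w_i$ is the sum of the signs of the classical self-crossings of the $i$th component.
The word $l_i$ is the $i$th \emph{preferred longitude}.

Let $A$ be the free group on $\alpha_1,\ldots,\alpha_n$, and define homomorphisms $\eta_q\colon\overline{A}\to A$ $(q\geq1)$ by
\[
\eta_1(a_{ij})=\alpha_i,\qquad
\eta_{q+1}(a_{ij})=\eta_q(v_{i,j-1})^{-1}\,\alpha_i\,\eta_q(v_{i,j-1}).
\]
The \emph{Magnus expansion} $E$ is the homomorphism from $A$ to the units of the non-commutative power series ring $\Z\langle\langle X_1,\ldots,X_n\rangle\rangle$ with $E(\alpha_i)=1+X_i$.
For a sequence $K=k_1\ldots k_t$ of indices in $\{1,\ldots,n\}$, we write $|K|=t$ and $X_K=X_{k_1}\cdots X_{k_t}$, and similarly for other families indexed by $\{1,\ldots,n\}$.

\begin{definition}
For a nonempty sequence $J$ and an index $i$, the \emph{Milnor number} $\mu_{(D,\p)}(Ji)$ is the coefficient of $X_J$ in $E(\eta_q(l_i))$, where $q>|J|$.
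\end{definition}

We will see shortly that $q$ plays no role.
Sequences indexing Milnor numbers always have length at least $2$.

Write $K\preceq J$ if $K$ is a subsequence of $J$, that is, if $K$ is obtained by deleting some entries of $J$ (possibly none or all).
For a nonempty sequence $J$ and an integer $d\geq0$, let $R=R(J,d)$ be the quotient of $\Z\langle\langle X_1,\ldots,X_n\rangle\rangle$ obtained by \emph{reducing coefficients modulo $d$ and discarding all $X_K$ with $K\not\preceq J$}.
This is a ring, since a multiple of a discarded monomial is again discarded.
As a $\Z/d\Z$-module, it is free on the monomials $X_K$ with $K\preceq J$.
The ideal $\m$ of $R$ generated by $X_1,\ldots,X_n$ satisfies $\m^{|J|+1}=0$, so $G=1+\m$ is a group.

\begin{definition}
A \emph{coloring} of $(D,\p)$ over $R$ is a homomorphism $c\colon\overline{A}\to G$ satisfying the \emph{crossing rule}
\[
c(a_{i,j+1})=c(u_{ij})^{-\e_{ij}}\,c(a_{ij})\,c(u_{ij})^{\e_{ij}}\qquad(1\leq i\leq n,\ 1\leq j\leq m_i).
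\]
Its \emph{initial colors} are $c(a_{11}),\ldots,c(a_{n1})$.
\end{definition}

No condition is imposed at the base points.
The crossing rules, taken together, are equivalent to
\begin{equation}\label{eq-rule}
c(a_{ij})=c(v_{i,j-1})^{-1}\,c(a_{i1})\,c(v_{i,j-1})\qquad\text{for all } i,j.
\end{equation}

\begin{lemma}\label{lem-unique}
For any $Y_1,\ldots,Y_n\in\m$, there is exactly one coloring $c$ of $(D,\p)$ with initial colors $1+Y_1,\ldots,1+Y_n$.
It equals $\theta\circ E\circ\eta_q$ for every $q>|J|$, where $\theta\colon\Z\langle\langle X_1,\ldots,X_n\rangle\rangle\to R$ substitutes $Y_k$ for $X_k$.
\end{lemma}

\begin{proof}
For a homomorphism $f\colon\overline{A}\to G$, define another one, $Tf$, by
\[
(Tf)(a_{ij})=1+f(v_{i,j-1})^{-1}\,Y_i\,f(v_{i,j-1}).
\]
By~\eqref{eq-rule}, the colorings in question are the fixed points of $T$.
If $f\equiv f'\pmod{\m^r}$, then $Tf\equiv Tf'\pmod{\m^{r+1}}$, because $Y_i\in\m$.
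Any two homomorphisms agree modulo $\m$, and $\m^{|J|+1}=0$.
Hence $T^{|J|}$ is constant, and its value $c$ is the unique fixed point of $T$.
Finally, the maps $f_q=\theta\circ E\circ\eta_q$ satisfy $f_{q+1}=Tf_q$ by the definition of $\eta_q$.
Thus $f_q=T^{q-1}f_1=c$ for $q>|J|$.
\end{proof}

When $d=0$ and $Y_k=X_k$, the coefficient of $X_J$ in $c(l_i)$ is that in $E(\eta_q(l_i))$ for every $q>|J|$.
So the Milnor numbers do not depend on $q$.
Returning to the general case, we see that \emph{every} coloring $c$ over $R(J,d)$, with initial colors $1+Y_1,\ldots,1+Y_n$, satisfies
\begin{equation}\label{eq-long}
c(l_i)=1+\sum_{1\leq|K|\leq|J|}\mu_{(D,\p)}(Ki)\,Y_K\qquad(1\leq i\leq n).
\end{equation}

\section{Colorings and welded isotopy relative to base points}
Following~\cite{MWY}, we call two diagrams with base point systems \emph{$\overline{\mathrm{w}}$-isotopic} if they are related by planar isotopies, welded Reidemeister moves in disks containing no base point, and slides of base points through virtual crossings.
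From now on, primed symbols refer to $(D',\p')$.

\begin{theorem}[{\cite[Theorem~3.1]{MWY}}]\label{th-based}
The Milnor numbers $\mu_{(D,\p)}(I)$ are invariant under $\overline{\mathrm{w}}$-isotopy.
\end{theorem}

We deduce this from the usual invariance of colorings.

\begin{proposition}\label{prop-move}
Let $(D,\p)$ and $(D',\p')$ be $\overline{\mathrm{w}}$-isotopic.
For each coloring $c$ of $(D,\p)$, there is a coloring $c'$ of $(D',\p')$ with the same initial colors such that $c'(l'_i)=c(l_i)$ for all $i$.
\end{proposition}

\begin{proof}
Planar isotopies and slides through virtual crossings change nothing, so we consider one move in a disk without base points.
We keep all colors outside the disk.
The \emph{weight} of a piece of a component is the ordered product of the elements $c(u_{ij})^{\e_{ij}}$ over its under-crossings.
Along a piece that does not pass a base point, the color gets conjugated by the weight.
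The weight of the whole $i$th component, read from $p_i$, is $c(v_{im_i})$.

Suppose first that the move is not R1.
Then no $w_i$ changes, and the strands in the disk can be ordered by height so that each passes only under higher ones.
Starting from the incoming colors, color the new strands by the crossing rule, from the top down.
It suffices to check that each strand keeps its weight, for then the outgoing colors and all $c(v_{im_i})$ are unchanged.

For V1--V4 and OC, each strand has at most one under-crossing, whose sign and over-color are preserved.
For R2, the upper strand has a constant color $x$, and the two weights of the lower strand are $x^{\e}x^{-\e}$ and $1$.

For R3, the top strand has a constant color $x$, and the middle strand has the same weight $x^{\pm1}$ before and after the move.
The top strand cuts the disk into halves $H_0$ and $H_1$, named so that the bottom strand runs from $H_0$ to $H_1$.
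Let $\e$ and $\delta$ be the signs with which the bottom strand passes under the top and middle strands, respectively.
Let $y_0$ and $y_1$ be the colors of the middle strand in $H_0$ and $H_1$.
The middle strand passes under the top one with sign $\e$ if it runs from $H_0$ to $H_1$, and with sign $-\e$ otherwise.
In both cases $y_1=x^{-\e}y_0x^{\e}$.
Therefore the two weights $y_0^{\delta}x^{\e}$ and $x^{\e}y_1^{\delta}$ of the bottom strand are equal.

Now consider R1, with a kink of sign $\e$ on the $i$th component.
If $x$ and $y$ are the incoming and outgoing colors, the crossing rule at the kink is $y=x^{-\e}xx^{\e}$ or $y=y^{-\e}xy^{\e}$.
Each is equivalent to $y=x$.
So we may add or remove the kink, with the whole strand colored $x$.
Adding it changes $c(v_{im_i})$ from $gh$ to $gx^{\e}h$, where $g$ and $h$ are the weights from $p_i$ to the disk and from the disk to $p_i$.
Since $x=g^{-1}c(a_{i1})g$, we have $gx^{\e}h=c(a_{i1})^{\e}gh$.
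The extra factor cancels in $c(l_i)$, because $w_i$ increases by $\e$.
The values of the other longitudes are unaffected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-based}]
Write $I=Ji$, and apply Proposition~\ref{prop-move} to the coloring over $R(J,0)$ with initial colors $1+X_k$.
By~\eqref{eq-long}, the coefficients of $X_J$ in $c(l_i)$ and $c'(l'_i)$ are $\mu_{(D,\p)}(I)$ and $\mu_{(D',\p')}(I)$.
\end{proof}

\section{Change of base points}
We call a coloring $c$ \emph{closed} if the color does not jump at any base point, that is, if $c(a_{i,m_i+1})=c(a_{i1})$ for all $i$.
By~\eqref{eq-rule}, we have $c(a_{i,m_i+1})=c(l_i)^{-1}c(a_{i1})c(l_i)$.
Hence $c$ is closed if and only if $c(l_i)$ commutes with $c(a_{i1})$ for all $i$.

\begin{proposition}\label{prop-transport}
Let $D$ and $D'$ represent the same welded link, and let $\p$ and $\p'$ be any base point systems of them.
For each closed coloring $c$ of $(D,\p)$, there are a closed coloring $c'$ of $(D',\p')$ and elements $g_1,\ldots,g_n\in G$ such that
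\[
c'(a'_{i1})=g_i^{-1}c(a_{i1})g_i\quad\text{and}\quad c'(l'_i)=g_i^{-1}c(l_i)g_i\qquad(1\leq i\leq n).
\]
\end{proposition}

\begin{proof}
We can pass from $(D,\p)$ to $(D',\p')$ by $\overline{\mathrm{w}}$-isotopies and relocations of single base points: move the base points out of the disk before each move, and to their final positions at the end.
It is enough to treat one such step.
For a $\overline{\mathrm{w}}$-isotopy, use Proposition~\ref{prop-move} and take all $g_i=1$; the new coloring is closed by the criterion above.

Suppose that $p_i$ is relocated to $p'_i$.
Since $c$ is closed, the same colors form a closed coloring for the new base points.
Put $x=c(a_{i1})$, and let $g$ and $h$ be the weights from $p_i$ to $p'_i$ and from $p'_i$ to $p_i$.
The $i$th initial color becomes $g^{-1}xg$, and the value $x^{-w_i}gh$ of the $i$th longitude becomes
\[
(g^{-1}xg)^{-w_i}hg=g^{-1}(x^{-w_i}gh)g.
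\]
Nothing changes for the other components.
\end{proof}

\section{Milnor numbers of welded links}\label{sec-main}

\begin{definition}
Let $\cS(I)$ be the set of sequences of length at least $2$ which are cyclic permutations of proper subsequences of $I$.
The \emph{indeterminacy} $\Delta_{(D,\p)}(I)\geq0$ is the greatest common divisor of the numbers $\mu_{(D,\p)}(H)$ with $H\in\cS(I)$.
It is $0$ when $\cS(I)$ is empty.
\end{definition}

\begin{theorem}[{\cite{C}, \cite[Theorem~5.2]{MWY}}]\label{th-main}
Suppose that $D$ and $D'$ represent the same welded link, and let $\p$ and $\p'$ be any base point systems of them.
For every sequence $I$,
\[
\mu_{(D',\p')}(I)\equiv\mu_{(D,\p)}(I)\pmod{\Delta_{(D,\p)}(I)}
\quad\text{and}\quad
\Delta_{(D',\p')}(I)=\Delta_{(D,\p)}(I).
\]
\end{theorem}

Thus the residue class $\omu_L(I)$ of $\mu_{(D,\p)}(I)$ modulo $\Delta_{(D,\p)}(I)$ is an invariant of the welded link $L$ represented by $D$.

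For the proof, we write $\mu,\Delta$ and $\mu',\Delta'$ for the numbers attached to $(D,\p)$ and $(D',\p')$.
Fix $I=Ji$, put $d=\Delta(I)$, and work over $R=R(J,d)$.

\begin{lemma}\label{lem-closed}
The coloring $c$ of $(D,\p)$ with initial colors $1+X_1,\ldots,1+X_n$ is closed.
Moreover, $c(l_i)=1+\mu(I)X_J$, and this element is central in $R$.
\end{lemma}

\begin{proof}
By~\eqref{eq-long}, $c(l_k)-1$ is the sum of the terms $\mu(Kk)X_K$ over the nonempty sequences $K\preceq J$.
If $X_kX_K$ or $X_KX_k$ is nonzero in $R$, then $kK$ or $Kk$ is a subsequence of $J$.
In either case $Kk\in\cS(I)$, so $d$ divides $\mu(Kk)$.
It follows that
\[
X_k\bigl(c(l_k)-1\bigr)=0=\bigl(c(l_k)-1\bigr)X_k
\]
for every $k$, and hence $c$ is closed.

If $K$ is a nonempty proper subsequence of $J$, then $Ki\in\cS(I)$, so $d$ divides $\mu(Ki)$.
Only the term $\mu(I)X_J$ therefore remains in $c(l_i)-1$.
It is central because $\m X_J=X_J\m=0$.
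\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Apply Proposition~\ref{prop-transport} to the coloring $c$ of Lemma~\ref{lem-closed}.
We get a coloring $c'$ of $(D',\p')$ with initial colors $1+Y_k$, where $Y_k=g_k^{-1}X_kg_k$ and $g_k\in G$.
Since $c(l_i)$ is central, $c'(l'_i)=c(l_i)$.
By~\eqref{eq-long} for $c'$, this reads
\begin{equation}\label{eq-compare}
\sum_{1\leq|K|\leq|J|}\mu'(Ki)\,Y_K=\mu(I)\,X_J.
\end{equation}
Expanding the factors $g_k^{\pm1}\in1+\m$, we find that
\[
Y_K=X_K+(\text{a linear combination of longer monomials $X_{K'}$ with $K\preceq K'$}).
\]
Hence $Y_K=0$ if $K\not\preceq J$, and $Y_J=X_J$.
Moreover, the $Y_K$ with $K\preceq J$ are obtained from the basis elements $X_K$ by a unitriangular matrix, so they are linearly independent over $\Z/d\Z$.
Comparing the coefficients of $Y_J$ in~\eqref{eq-compare} gives $\mu'(I)\equiv\mu(I)\pmod{d}$.
As $I$ was arbitrary, the congruence holds for every sequence.

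Now let $H\in\cS(I)$.
Then $\cS(H)\subset\cS(I)$, so $\Delta(I)$ divides $\Delta(H)$ as well as $\mu(H)$.
By the congruence for $H$, it also divides $\mu'(H)$.
Thus $\Delta(I)$ divides $\Delta'(I)$.
Exchanging the two diagrams, we obtain $\Delta(I)=\Delta'(I)$.
\end{proof}

\begin{remark}
Lemma~\ref{lem-closed} uses two kinds of members of $\cS(Ji)$.
The sequences $Ki$, with $K$ a nonempty proper subsequence of $J$, make the longitude central.
The cyclic permutations of subsequences of $J$ make the coloring closed.
The indeterminacy proposed by Dye and Kauffman~\cite{DK} involves only the first kind, and it does not give an invariant \cite[Remark~6.8]{MWY}.

The sequences of these two kinds form a set $\cS^*(I)\subset\cS(I)$, and $\cS^*(H)\subset\cS^*(I)$ whenever $H\in\cS^*(I)$.
So Theorem~\ref{th-main} and its proof remain valid with $\cS^*$ in place of $\cS$.
For instance, $\mu(31)$ and $\mu(32)$ may be left out of $\Delta(123)$.
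\end{remark}

\section{Self-crossing virtualization}
A \emph{self-crossing virtualization} turns a classical crossing of a component with itself into a virtual crossing.

\begin{theorem}[{\cite[Theorems~6.1 and~6.7]{MWY}}]
Let $I$ be a sequence without repeated indices.
A self-crossing virtualization does not change $\mu_{(D,\p)}(I)$.
Consequently, $\omu_L(I)$ is invariant under the equivalence generated by self-crossing virtualizations and welded Reidemeister moves.
\end{theorem}

\begin{proof}
Write $I=Ji$, and let $c$ be the coloring of $(D,\p)$ over $R=R(J,0)$ with initial colors $1+X_k$.
Since $I$ has no repetition, $X_i=0$ and $X_kRX_k=0$ for all $k$.
By~\eqref{eq-rule}, the colors on the $k$th component have the form $1+g^{-1}X_kg$.
Hence any two of them commute, and for $k=i$ they all equal $1$.

In particular, the color of the under-strand does not change at a self-crossing, so the same colors form a coloring of the virtualized diagram.
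The virtualization affects the $i$th longitude only through letters of the $i$th component, whose color is $1$.
Thus $c(l_i)$ is unchanged, and so is its coefficient $\mu_{(D,\p)}(I)$ of $X_J$.

The members of $\cS(I)$ have no repetition either, so $\Delta_{(D,\p)}(I)$ is also unchanged.
The last assertion now follows from Theorem~\ref{th-main}.
\end{proof}

\end{document}
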